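\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\oP}{\overline{\mathbf{P}}}
\newcommand{\oE}{\overline{\mathbf{E}}}
\newcommand{\oQ}{\overline{Q}_{\infty}}
\newcommand{\oQr}{\overline{Q}{}^{\,\mathrm{r}}_{\infty}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\oT}{\overline{\mathcal{T}}}
\newcommand{\pa}{\mathsf{p}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\eps}{\varepsilon}

\title{The UIPQ along its whole geodesic ray:\\ an integral test for exact coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

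\begin{document}
\maketitle

\textsc{Abstract:}
Dieuleveut proved that the uniform infinite planar quadrangulation (UIPQ), re-rooted further and further along its leftmost geodesic ray, converges in distribution to a quadrangulation $\oQ$. We show that the two maps can be coupled so as to be eventually equal in a neighbourhood of the whole ray, of width $\phi(k)$ at distance $k$ from the root, if and only if $\sum_k \phi(k)^2/k^3<\infty$. For a single labeled ball of radius $r$, the total variation distance is of exact order $r^2/k^2$. We also show that $\oQ$ describes all long leftmost geodesics of a finite uniform quadrangulation simultaneously, and we prove the two symmetries of $\oQ$ that Dieuleveut left open. The proofs use a construction of $\oQ$ from an array of i.i.d.\ finite trees.

\section{Introduction}

The UIPQ is the local limit of large uniform quadrangulations of the sphere, constructed by Krikun \cite{Kri}. Curien, M\'enard and Miermont \cite{CMM} encoded it by an infinite labeled tree and showed that its geodesic rays coalesce. Dieuleveut \cite{Die} then described the environment far along the leftmost ray. She proved that the UIPQ re-rooted at the $k$-th edge of this ray converges in distribution, for the local topology, to a map $\oQ$ made of two independent half-planes glued along a bi-infinite geodesic.

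The strongest version of this theorem that we know of is due to Mourichoux \cite[Theorem 1.2]{Mou2}: for every $\eps>0$ there is $\alpha>0$ such that, for large $k$, the balls of radius $\alpha k$ in the two maps can be made equal with probability $1-\eps$. He also treats Boltzmann quadrangulations, and shows that the scaling limit of $\oQ$ is the bigeodesic Brownian plane of \cite{Mou1}. These statements concern one position on the ray at a time and give no rate. In Liouville quantum gravity, empirical distributions of the environment along a geodesic ray were studied by Basu, Bhatia and Ganguly \cite{BBG}.

Here we compare the UIPQ with $\oQ$ along the entire ray, and determine how wide a neighbourhood of the ray they can share. Section \ref{S:def} recalls the objects involved, and Section \ref{S:results} contains the statements.

\subsection{Labeled trees and geodesics}\label{S:def}

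A labeled tree is a rooted plane tree with integer labels $\ell$ on its vertices, equal to $0$ at the root and varying by at most $1$ along each edge. We use two laws for such a tree $\theta$. Under $\bP$, each tree with $n$ edges has probability $1/(2\cdot 12^n)$. This is a critical geometric Galton--Watson tree with uniform label increments. Under $\bP^*$, the tree has an infinite spine, whose labels form a random walk with uniform steps in $\{-1,0,1\}$. Each vertex of the spine carries, on either side, an independent tree of law $\bP$ with shifted labels.

The map $\Phi(\theta)$ is obtained by drawing an arc from each corner to its successor, the next corner in clockwise contour order whose label is smaller by one. If $\theta$ is finite, the corners of minimal label are joined to an extra vertex $y$. The root edge is the arc issued from the root corner. We use the following facts \cite{CS,CMM}.
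\begin{itemize}
\item For $n\geq1$, $\Phi$ is a bijection from labeled trees with $n$ edges onto triples $(q,\vec e,y)$, where $q$ is a quadrangulation with $n$ faces, $y$ is a vertex, and the oriented edge $\vec e$ points towards $y$. Up to an additive constant, labels are distances to $y$.
\item Under $\bP^*$, the map $Q_\infty=\Phi(\theta)$ is the UIPQ with its root edge oriented towards infinity. The labels are the distances to infinity: $\ell(v)-\ell(v')=\lim_{z\to\infty}(d(v,z)-d(v',z))$.
\item In both cases each face contains exactly one edge of $\theta$, whose position is determined by the labels around that face.
\item Almost surely, $Q_\infty$ has infinitely many vertices that are visited by all geodesic rays from the root.
\end{itemize}

The \emph{leftmost geodesic} $\gamma=(e_0,e_1,\ldots)$ starts with the root edge. It leaves each subsequent vertex by the first label-decreasing edge in clockwise order after the edge of arrival. It is the chain of successors of the root corner. The \emph{rightmost geodesic} is defined with counterclockwise order instead.

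Let $Q_\infty^{(k)}$ be $Q_\infty$ re-rooted at the edge $(e_k,e_{k+1})$ of $\gamma$, and let $B_r(k)$ be its ball of radius $r$, that is, the map induced on the vertices within distance $r$ of $e_k$. We regard balls as \emph{marked}: they retain the labels, shifted to vanish at the centre, and the set of edges of $\gamma$. The limit $\oQ$ has a bi-infinite geodesic $\bar\gamma=(\bar e_k)_{k\in\Z}$, along which its two halves are glued, and labels $\ell(v)=\lim_{k\to\infty}(d(v,\bar e_k)-k)$. Bars denote the corresponding objects in $\oQ$. A \emph{local function} is a bounded function of a rooted map that depends only on a ball of fixed radius. The letters $c,C$ denote positive constants that may change from line to line.

\subsection{Main results}\label{S:results}

Given $\phi:\N\to\N=\{1,2,\ldots\}$, consider the submaps
\[
\cT_n=\bigcup_{k\geq n}B_{\phi(k)}(k)\subset Q_\infty,
\qquad
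\oT_n=\bigcup_{k\geq n}\overline B_{\phi(k)}(k)\subset\oQ .
\]
They are rooted at the $n$-th edge of the geodesic and marked as above.

\begin{thm}\label{T:test}
Let $\phi$ be non-decreasing, with $\phi(k)\leq k/2$ for all large $k$.
\begin{enumerate}
\item If $\sum_k\phi(k)^2/k^3<\infty$, there is a coupling of $Q_\infty$ and $\oQ$ in which, almost surely, $\cT_n=\oT_n$ for all large $n$.
\item If $\sum_k\phi(k)^2/k^3=\infty$, then in every coupling, almost surely, no $\cT_n$ is isomorphic to any $\oT_{n'}$, even after roots and marks are forgotten.
\end{enumerate}
\end{thm}

For example, a width of order $k/(\log k)^a$ can be achieved exactly when $a>1/2$. The coupling gives an almost sure form of Dieuleveut's theorem, and it covers all geodesic rays at once.

\begin{cor}\label{C:quenched}
\begin{enumerate}
\item Almost surely, $\frac1K\sum_{k<K}\delta_{Q_\infty^{(k)}}$ converges weakly to the law of $\oQ$. For every local function $F$, the sum $K^{-1/2}\sum_{k<K}\big(F(Q^{(k)}_\infty)-\mathbb E F(\oQ)\big)$ has a centred Gaussian limit in distribution, possibly degenerate.
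\item Almost surely, for all large $k$, every geodesic ray $\eta$ from the root satisfies $d(\eta(k),e_k)\leq3k^{2/3}$. Hence, in case 1 of Theorem \ref{T:test}, a single coupling covers the neighbourhoods of width $\phi$ of all these rays.
\end{enumerate}
\end{cor}

For one ball, we obtain the rate of convergence in the whole range of radii.

\begin{thm}\label{T:rate}
There are constants $c,C>0$ such that, for all $k\geq2$ and $1\leq r\leq k$,
\[
c\,\frac{r^2}{k^2}\leq\dTV\big(B_r(k),\overline B_r(0)\big)\leq C\,\frac{r^2}{k^2}.
\]
If the marks are forgotten, the distance is still at least $c/k^2$.
\end{thm}

The upper bound holds for unmarked balls as well. For these the exponent of $k$ is therefore optimal, but we do not prove that the exponent of $r$ is.

In finite maps, the same limit describes every long leftmost geodesic.

\begin{thm}\label{T:finite}
Let $Q_n$ be a uniform rooted quadrangulation with $n$ faces, let $F$ be a local function and let $\eps>0$. There is $A<\infty$ such that the following holds with probability tending to $1$. For every vertex $y$ and every oriented edge pointing towards $y$, if the leftmost geodesic $\eta$ from this edge to $y$ has length $d\geq A\log n$, then
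\[
\Big|\frac1d\sum_{\vec e\in\eta}F(Q_n,\vec e)-\mathbb E F(\oQ)\Big|\leq\eps .
\]
\end{thm}

Finally, consider the bi-infinite geodesics of $\oQ$ that meet $\bar\gamma$ infinitely often in both directions, oriented like $\bar\gamma$. We will see that there is a rightmost one. Let $\oQr$ be $\oQ$ re-rooted at the edge of that geodesic going from label $0$ to label $-1$.

\begin{thm}\label{T:sym}
Each of the following rooted maps has the law of $\oQ$:
\begin{enumerate}
\item the mirror image of $\oQ$, with its root edge reversed;
\item the mirror image of $\oQr$;
\item $\oQr$ with its root edge reversed.
\end{enumerate}
\end{thm}

Items 2 and 3 answer the two questions raised informally in \cite[Section 1.4]{Die}. The second of these is described there as the harder one.

We cut the labeled tree where its labels first reach each negative level. This branching structure is known, see for instance \cite{MD}. It is the counterpart for labeled trees of Krikun's skeleton \cite{Kri}, in the form developed for triangulations by Curien and M\'enard \cite{CM}. Our i.i.d.\ array, and our use of tall trees as obstacles, are in the spirit of the half-plane arguments of \cite{CLG,LGL}. Short separating cycles are what prevents the coupling in the divergent case. Those we use are analogues of the cycles of \cite{Kri,LGL}, and Riera \cite{Rie} derived from such cycles a similar integral test for isoperimetry in the Brownian plane. The main difficulty lies in the convergent case, where summing the bounds of Theorem \ref{T:rate} along the ray would require $\sum\phi(k)/k^2<\infty$. We reach the sharp condition by following the density of one law with respect to the other during an exploration.

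Section \ref{S:layers} constructs $\oQ$ from the array. Theorem \ref{T:rate} is proved in Section \ref{S:ball}, Theorem \ref{T:test} and its corollary in Section \ref{S:ray}, and Theorems \ref{T:finite} and \ref{T:sym} in Section \ref{S:finite}.

\section{Decomposition into layers}\label{S:layers}

\subsection{Blocks}

In a labeled tree, an \emph{individual of generation} $j\geq0$ is a vertex of label $-j$ whose strict ancestors all have larger labels. Let $Z_j$ be the number of these individuals. We number them $0,\ldots,Z_j-1$ in contour order.

The \emph{block} of such an individual is its subtree, cut at the individuals of generation $j+1$, with labels increased by $j$. Thus a block $\beta$ has non-negative labels, except for $\xi(\beta)$ leaves of label $-1$, which we call \emph{exits}. The exits are the offspring of the individual. The sequence of blocks of generation $j$ is \emph{layer} $j$. Under $\bP$, the blocks are independent with a common law $\nu$, and $(Z_j)$ is a Galton--Watson process. We write $\xi$ for its offspring variable.

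For real $x\geq0$, set
\[
w(x)=\frac{x(x+3)}{(x+1)(x+2)},\qquad u(x)=1-w(x)=\frac{2}{(x+1)(x+2)} .
\]
Then $w'(x)=2(2x+3)(x+1)^{-2}(x+2)^{-2}$. It is of order $(x+1)^{-3}$, and
\begin{equation}\label{E:wprime}
w'(ax)\leq a^{-4}w'(x)\qquad\text{for }0<a\leq1 .
\end{equation}

\begin{lem}\label{L:GW}
\begin{enumerate}
\item We have $\bE[w(x)^{Z_j}]=w(x+j)$. In particular $\bP(Z_j>0)=u(j)$, $\bE\xi=1$, $\bE\xi^2=\infty$, and
\begin{equation}\label{E:tail}
\bE\min\big(a|\xi-1|,a^2(\xi-1)^2\big)\leq Ca^{3/2}\qquad\text{for }0\leq a\leq1 .
\end{equation}
\item Under $\bP^*$, the first $j$ layers have density $Z_j$ with respect to $\bP$. Given these layers, the individual of generation $j$ that lies on the spine is uniform. Given also this individual, the subtrees of generation $j$ are independent, with law $\bP^*$ on the spine and $\bP$ elsewhere. In particular,
\begin{equation}\label{E:biased}
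\bE^*[1/Z_j]=u(j),\qquad \bE^*[w(x)^{Z_j-1}]=\frac{w'(x+j)}{w'(x)} .
\end{equation}
\item If an event $E$ depends on the first $T\geq1$ layers and $\bP^*(E)\geq1/2$, then $\bP(E)\geq cT^{-2}$.
\end{enumerate}
\end{lem}

\begin{proof}
For $x\geq1$ one checks that
\[
w(x)=\Big(2-\tfrac13\big(w(x-1)+w(x)+w(x+1)\big)\Big)^{-1}.
\]
Cut the tree at height $n$ and at generation $j$, and take the product of $w(x+j+\ell(v))$ over the vertices $v$ where it was cut. By the identity above, this is a bounded martingale in $n$. It converges to $w(x)^{Z_j}$ because the tree is finite, which gives the first formula.

Differentiating, we get $\bE[\xi w(x)^{\xi-1}]=w'(x+1)/w'(x)$, so $\bE\xi=1$. With $a=u(x)\to0$, it follows that
\[
\bE\big[\xi\big(1-(1-a)^{\xi-1}\big)\big]=1-\frac{w'(x+1)}{w'(x)}\sim\frac3x\asymp\sqrt a .
\]
For $z\in\N$, $1-(1-a)^z$ is of order $\min(1,az)$. This yields \eqref{E:tail} and $\bE\xi^2=\infty$.

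Item 2 is the usual size-biasing argument \cite{LPP}. Under $\bP^*$, a spine vertex has $p$ children to the left of the spine and $p'$ to the right with probability $2^{-(p+p'+2)}$. This is the probability of having $p+p'+1$ children under $\bP$. Hence a given tree cut at generation $j$, with a given individual of that generation on the spine, has the same probability as the cut tree has under $\bP$. The spine reaches label $-j$ almost surely, and the claims follow.

For item 3, take $x=100T$ in \eqref{E:biased} and use \eqref{E:wprime}. This gives $\bE^*[w(100T)^{Z_T-1}]\geq0.96$, so $\bP^*(Z_T>CT^2)\leq1/4$ for a suitable $C$. Then $\bP(E)\geq\bE^*[\mathbf 1_E/Z_T]\geq1/(4CT^2)$.
\end{proof}

\subsection{The Schaeffer correspondence in terms of layers}

We assign each exit to the next layer, so that the layers partition the vertices and the corners. The root of a block has a first and a last corner, which coincide when the block is a single vertex. At the root of the whole tree these two corners are merged, and we keep only the first. A corner is \emph{low} if its label within its block is $0$.

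Starting from a corner of layer $j$, the contour meets no label $-j-1$ before it reaches an individual of generation $j+1$. The arcs therefore obey the following rule.
\begin{quote}
(R) A corner that is not low is joined to its successor inside its own block. A low corner is joined to the next exit of its layer, at the first corner of the corresponding individual.
\end{quote}
Here each layer is read cyclically. In the last layer of a finite tree, the low corners are joined to $y$. Note that every edge stays in a layer or joins two consecutive layers.

The vertex $e_j$ is individual $0$ of generation $j$, and $\gamma$ leaves it from its first corner. We call an arc \emph{wrapping} if it is issued from a low corner lying after the last exit of its layer. Such an arc ends on $\gamma$.

Turn clockwise around an individual, starting from the tree edge that joins it to the previous layer. We first meet the arcs coming from that layer, in reverse contour order. The next arc is the one issued from the first corner, and the final one is issued from the last corner. This has two consequences.
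\begin{itemize}
\item After its first step, the rightmost geodesic leaves each individual from its last corner.
\item The edges that reach $\gamma$ on its left side are exactly the wrapping arcs, each by one end.
\end{itemize}
A curve running from $e_0$ to infinity just to the left of $\gamma$ thus crosses each wrapping arc once, and no other edge. We deduce the following property.
\begin{quote}
(W) A closed walk in $Q_\infty$ that avoids $e_0$ and makes exactly one step along a wrapping arc contains a cycle separating $e_0$ from infinity.
\end{quote}

\subsection{An explicit construction of $\oQ$}\label{S:array}

Under $\oP$, let $(\beta_{j,i})_{(j,i)\in\Z^2}$ be independent blocks of law $\nu$, and put $\xi_{j,i}=\xi(\beta_{j,i})$. The root of $\beta_{j,i}$ is the individual $(j,i)$. Layer $j$ is the bi-infinite sequence $(\beta_{j,i})_{i\in\Z}$, with labels decreased by $j$.

Number the exits of layer $j$ by $\Z$ in contour order, giving number $0$ to the first exit in the blocks $i\geq0$. Identify exit $i$ with the individual $(j+1,i)$. Draw layer $j$ in the strip $\mathbb R\times[j,j+1]$, and draw arcs according to (R). Every layer has infinitely many exits in both directions, so we get a locally finite map in the plane. Let $\bar\gamma$ be the path through the individuals $\bar e_j=(j,0)$ formed by the arcs issued from their first corners. We root the map at its edge $(\bar e_0,\bar e_1)$.

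To compare the array with a tree, call \emph{patch} a family $\pa$ of blocks indexed by sites $(j,i)$ with $j\geq1$ and $-b_j\leq i<a_j$, for some integers $a_j,b_j\geq0$. A tree \emph{contains} $\pa$ if, for all $j$, we have $Z_j\geq a_j+b_j$ and the block of its individual $i \bmod Z_j$ is the block of $\pa$ at site $(j,i)$. Let $\mathfrak m(\pa)$ be the map formed by the arcs that rule (R) produces without leaving $\pa$ and without reading layers cyclically. It is a submap of the map built from any tree or array that contains $\pa$.

\begin{prop}\label{P:array}
The map built from the array, with its geodesic $\bar\gamma$, has the law of $\oQ$. Moreover, $(\overline B_r(k))_{k\in\Z}$ is stationary, and $\overline B_r(k)$ depends only on layers $k-r,\ldots,k+r$.
\end{prop}

\begin{proof}
The second sentence is clear from the construction. Under $\bP^*$, given the first $j$ layers, the blocks of layer $j$ are i.i.d.\ of law $\nu$ except at one uniform position. Also $\bE^*[1/Z_j]\to0$. So, for fixed $L$, the blocks with indices $-L,\ldots,L$ in layers $k-L,\ldots,k+L$ converge in total variation to i.i.d.\ blocks as $k\to\infty$. By (R), the edges at a given vertex are determined by finitely many blocks. Hence $Q_\infty^{(k)}$, with its marks, converges locally to the map built from the array. By Dieuleveut's theorem, this limit is $\oQ$.
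\end{proof}

From now on, $\oQ$ is built from the array. The arc issued from the last corner of an individual $(j,R_j)$ with $R_j\geq0$ ends at $(j+1,R_{j+1})$, where
\begin{equation}\label{E:R}
R_{j+1}=\sum_{i=0}^{R_j}\xi_{j,i}.
\end{equation}
Start this recursion from $R_{j_0}=0$. Then $R_j$ counts the descendants in generation $j$ of the individuals $(t,R_t)$, $j_0\leq t<j$, whose trees are independent of law $\bP$. In other words, $R$ is a branching process with one immigrant per generation, and
\begin{equation}\label{E:third}
\oP(R_j=0)=\prod_{t=1}^{j-j_0}w(t)=\frac{j-j_0+3}{3(j-j_0+1)}\geq\frac13 .
\end{equation}
As $j_0\to-\infty$, $R_j$ increases to a limit, which is finite because $\sum u(t)<\infty$. The limit is a stationary solution of \eqref{E:R}, in which $R_j$ is a function of the layers below $j$. By the ergodic theorem, it vanishes infinitely often in both directions.

By (R) and induction, a label-decreasing path started on $\bar\gamma$ only visits individuals $(j,i)$ with $0\leq i\leq R_j$. The arcs issued from the last corners of the individuals $(j,R_j)$ therefore form the rightmost geodesic used to define $\oQr$.

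\section{Convergence of a single ball}\label{S:ball}

\subsection{Barriers}

We first find a small patch that determines a given ball. Fix $h\in\N$ and an individual $v$ of generation $t$. The \emph{column} of $v$ consists of the blocks of $v$ and of its descendants in layers $t,\ldots,t+4h-1$.

Suppose that $v$ has descendants in generation $t+4h$. In each layer, the first individual of the column is called an \emph{entrance}. An arc issued from a low corner of the column is \emph{outgoing} if this corner comes after the last exit of the column in its layer. By (R), apart from its top and bottom, the column is joined to the rest of the map only by its outgoing arcs and by arcs that end at entrances. A \emph{crossing} is a path that starts at an entrance, follows non-outgoing arcs issued from the column, and ends by leaving along an outgoing arc.

We say that $v$ is an $h$-\emph{barrier} if it has descendants in generation $t+4h$, and no crossing of length at most $\delta h$ starts in a layer between $t+h/2$ and $t+7h/2$. This depends only on the column. The constant $\delta$ is fixed by the next lemma.

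\begin{lem}\label{L:barrier}
One can choose $\delta\in(0,1/20)$ so that, for every $h$, the root is an $h$-barrier with probability at least $9/10$ under $\bP^*$, and at least $ch^{-2}$ under $\bP$.
\end{lem}

\begin{proof}
We use a theorem of Le Gall and Leh\'ericy \cite[Theorem 1(i)]{LGL}. Let $L(\rho)$ be the minimal length of a cycle of the UIPQ that separates from infinity the union of the faces having a vertex within distance $\rho-1$ of the root. Then $\mathbb P(L(\rho)\leq\eps\rho)\leq C\eps$ for all $\rho\geq1$ and $\eps\in(0,1)$.

If $h<1/\delta$, no crossing is short enough and the first claim is trivial. Let $h\geq1/\delta$. In the column of the root, the entrances are the vertices $e_j$ and the outgoing arcs are the wrapping arcs. Take a crossing as in the definition and close it along $\gamma$. The resulting walk has length at most $2\delta h$ and stays in layers above $2h/5$, so at distance at least $2h/5$ from $e_0$. By (W), $L(\lfloor h/5\rfloor)\leq2\delta h$. This has probability at most $C\delta$, which proves the first claim for small $\delta$. The second follows from Lemma \ref{L:GW}(3).
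\end{proof}

In the array, let $v^+$ be the first $h$-barrier of generation $t$ with non-negative index, and let $v^-$ be the last one with negative index. The $(t,h)$-\emph{window} is the union of the columns from $v^-$ to $v^+$. The columns are i.i.d.\ and contain $4h$ blocks on average. By Lemma \ref{L:barrier} and Wald's identity,
\begin{equation}\label{E:window}
\oE[\text{number of columns}]\leq Ch^2,\qquad\oE[\text{number of blocks}]\leq Ch^3 .
\end{equation}

\begin{lem}\label{L:local}
Let $\pa$ be a patch containing the $(t,h)$-window. Let $t+h\leq k\leq t+3h$ and $r+1\leq\delta h$. In the map built from any tree or array containing $\pa$, the ball of radius $r$ around $e_k$ is equal to the corresponding ball of $\mathfrak m(\pa)$.
\end{lem}

\begin{proof}
We may assume that $\pa$ is the window. It is enough to show that every path of length at most $r+1$ from $e_k$ stays in $\mathfrak m(\pa)$. Such a path stays between layers $t+h/2$ and $t+7h/2$. Its first edge outside $\mathfrak m(\pa)$, if there is one, either leaves along an outgoing arc of $v^+$, or is taken from an entrance of $v^-$.

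In the first case, consider the final stay of the path in the column of $v^+$. It begins at an entrance. This is true even if it begins at $e_k$, which is the first individual of its generation with non-negative index. We obtain a crossing of $v^+$.

In the second case, note that $e_k$ is not in the column of $v^-$. The path last entered this column by following an outgoing arc backwards. Reversing it from that point on gives a crossing of $v^-$. Both cases contradict the definition of a barrier.
\end{proof}

\subsection{Proof of the upper bound in Theorem \ref{T:rate}}

Let $h=\lceil(r+1)/\delta\rceil$ and $t=k-h$. We may assume $h\leq k/2$, since otherwise $r/k\geq c$. Let $\pa$ be a possible value of the $(t,h)$-window, with $N$ columns and $N'$ exits in its last layer, and let $\oP(\pa)$ be its probability. By Lemma \ref{L:GW}(2), applied at generation $t+4h$,
\[
\bP^*(\theta\text{ contains }\pa)=\oP(\pa)\,\bE\big[(Z_t-N+N')\ind{Z_t\geq N}\big]\geq\oP(\pa)\big(1-Nu(t)\big).
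\]
These events are disjoint for distinct values of $\pa$. We can therefore couple the tree with the array so that the tree contains the window, except with probability $u(t)\oE[N]\leq Cr^2/k^2$. Lemma \ref{L:local} concludes the proof.

\subsection{Proof of the lower bounds in Theorem \ref{T:rate}}

We begin with the degree of $e_k$, for $k\geq2$. This vertex receives at least two arcs from layer $k-1$: one from the corner just before its first exit, and one from the corner just after its last exit. Hence $e_k$ has degree $3$ if and only if
\begin{itemize}
\item its own block is a single vertex, and
\item in layer $k-1$, the first child of the root of the first block and the last child of the root of the last block exist and are exits.
\end{itemize}
Adding such a child to a block multiplies its $\nu$-probability by $1/6$. If the two children coincide then $Z_{k+1}=0$, so this case does not contribute. Weighting by $Z_{k+1}$ gives
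\[
\bP^*(\deg e_k=3)=\frac12\cdot\frac1{36}\,\bE\big[(Z_{k-1}+1)\ind{Z_{k-1}\geq1}\big]=\frac{1+u(k-1)}{72}.
\]
The limit is $1/72$. This proves the bound $c/k^2$ for unmarked balls, and the theorem for $r\leq4$.

Now let $r\geq5$, $\rho=\lfloor(r-2)/3\rfloor$ and $m=1/u(\rho)$, which is an integer at least $3$. Let $E_k$ be the event that $Z_k\geq m$ and that the subtrees of the first $m$ individuals of generation $k$ have all their labels in $(-k-\rho,-k+\rho)$.

We claim that $E_k$ can be read from $B_r(k)$, by a procedure that does not depend on $k$. The root edge indicates the first corner of $e_k$. Follow the contour of the tree from there, until the tree edge preceding that corner is traversed. The subtree of $e_k$ has then been explored, and the successor of the corner just reached is the first corner of the next individual. Repeat this until $m$ subtrees have been explored, or a label $-k\pm\rho$ is met inside one of them.

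The chain of successors of any corner visited in this way passes through $e_{k+\rho}$. So the procedure stays within distance $3\rho\leq r-2$ of $e_k$. There, the tree edges are determined by the labeled faces of the ball, which proves the claim.

Let $p$ be the $\bP$-probability that all labels lie in $(-\rho,\rho)$. Then $p\geq1-2u(\rho)=1-2/m$, so $p^m\geq1/27$. On $E_k$, the spine avoids the first $m$ individuals. Lemma \ref{L:GW}(2) thus gives
\[
\bP^*(E_k)=p^m\,\bE[(Z_k-m)_+]=p^m\big(1-\bE[Z_k\wedge m]\big).
\]
Letting $k\to\infty$, the corresponding event of $\oQ$ has probability $p^m$. Finally, since $w(\rho)=1-1/m$,
\[
\bE[Z_k\wedge m]\geq m\,\bE\big[1-w(\rho)^{Z_k}\big]=\frac{u(k+\rho)}{u(\rho)}\geq c\,\frac{r^2}{k^2}.
\]
This completes the proof of Theorem \ref{T:rate}.

\section{Coupling along the whole ray}\label{S:ray}

The first half of Theorem \ref{T:test} rests on the following statement.

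\begin{prop}\label{P:tube}
Under the assumptions of Theorem \ref{T:test}(1), $\dTV(\cT_n,\oT_n)\to0$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{T:test}(1)]
We use Goldstein's theorem \cite{Gol}. If two processes $X,X'$ with values in a standard Borel space satisfy $\dTV((X_k)_{k\geq n},(X'_k)_{k\geq n})\to0$, they can be coupled so that almost surely $X_k=X'_k$ for all large $k$. Since $(\cT_k)_{k\geq n}$ is a function of $\cT_n$, this applies to $(\cT_k)$ and $(\oT_k)$. We then sample each of the two maps conditionally on its own sequence.
\end{proof}

Sections \ref{S:explo}--\ref{S:end} prove the proposition.

\subsection{The exploration}\label{S:explo}

We first regularize $\phi$. Extend it to real arguments by $\phi(x)=\phi(\lfloor x\rfloor)$, and set
\[
h(t)=\Big\lceil\frac2\delta\,\sup_{\lambda\geq1}\lambda^{-2}\phi(2\lambda t)\Big\rceil .
\]
This function is non-decreasing. It satisfies $\phi(2t)+1\leq\delta h(t)$, and $h(t')\leq(t'/t)^2h(t)+1$ for $t'\geq t$. Moreover,
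\[
h(t)^2\leq C\sum_{i\geq0}16^{-i}\phi(2^{i+2}t)^2,
\qquad
\sum_t\frac{\phi(At)^2}{t^3}\leq8A^2\sum_k\frac{\phi(k)^2}{k^3}\quad(A\in\N).
\]
Hence $\sum h(t)^2/t^3<\infty$, and by monotonicity $h(t)=o(t)$.

Fix $n$ so large that $h(t)\leq t/100$ for $t\geq n$. Put $t_0=n$, $h_m=h(t_m)$ and $t_{m+1}=t_m+h_m$. Then $h_m\leq h_{m+1}\leq2h_m$, and
\[
\eps_n:=\sum_m\frac{h_m^3}{t_m^3}\leq8\sum_{t\geq n}\frac{h(t)^2}{t^3}\xrightarrow[n\to\infty]{}0 .
\]

We reveal the array one block at a time. \emph{Stage} $m$ reveals the $(t_m,h_m)$-window. It goes through the columns of indices $0,1,\ldots$ until it finds a barrier, and then does the same with $-1,-2,\ldots$. Each column is revealed layer by layer, moving away from index $0$ within a layer and skipping blocks that are already known. After $q$ steps, the revealed blocks form a patch $\pa_q$.

Stage $m$ covers the balls $B_{\phi(k)}(k)$ with $t_{m+1}\leq k\leq t_{m+2}$, in the sense of Lemma \ref{L:local}. So $\oT_{2n}$ is a function of $(\pa_q)_{q\geq0}$. If a tree contains all these patches, its map $\cT_{2n}$ is given by the same function.

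The exploration can also be run on an infinite tree, by repeating each layer periodically to form an array. We say that it \emph{fails} if it ever reveals more than $Z_j$ sites of some layer $j$. A tree contains a possible value of $\pa_q$ exactly when its exploration produces this value and has not failed by step $q$.

\begin{lem}\label{L:fail}
Under $\bP^*$, the exploration fails with probability at most $C\eps_n$.
\end{lem}

\begin{proof}
Call an individual of generation $t_m$ \emph{good} if it is an $h_m$-barrier and, for each $m'\in\{m+1,m+2,m+3\}$, one of its descendants in generation $t_{m'}$ is an $h_{m'}$-barrier. This depends on at most $40h_m$ layers of its subtree. If the subtree has law $\bP^*$, the probability is at least $6/10$, by Lemma \ref{L:barrier} applied along the spine. If it has law $\bP$, the probability is therefore some $p\geq ch_m^{-2}$.

Let $G$ be the number of good individuals of generation $t_m$ off the spine. Applying \eqref{E:biased} with $u(x)=p/2$, so that $x\leq Ch_m$, we get
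\[
\bP^*(G\leq1)\leq2\,\bE^*[2^{-G}]=2\,\bE^*\big[(1-p/2)^{Z_{t_m}-1}\big]\leq C\,\frac{h_m^3}{t_m^3}.
\]
Outside an event of probability $C\eps_n$, every generation $t_m$ thus has two good individuals.

Assume this. Fix a layer $j\geq n$, and let $m$ be the first stage whose window meets it. Only stages $m,\ldots,m+3$ can meet this layer. Let $i<i'$ be good individuals of generation $t_m$. The sites revealed by these stages on the non-negative side descend from individuals $0,\ldots,i$. Those on the negative side descend from $i'-Z_{t_m},\ldots,-1$. So at most $Z_j$ sites of layer $j$ are revealed.
\end{proof}

\subsection{The density of the explored part}

Let $\pa$ be a possible value of $\pa_q$, with $s_j$ blocks in layer $j$ having $\sigma_j$ exits in total. Its probability $\oP(\pa)$ is the product of the $\nu$-probabilities of its blocks. Define $U_q$ and $D_q$, as functions of $\pa$, by
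\[
\bP(\theta\text{ contains }\pa,\ Z_n\geq1)=\oP(\pa)\,U_q,
\qquad
\bP^*(\theta\text{ contains }\pa)=\oP(\pa)\,D_q .
\]
Our aim is to show that $D_q$ stays close to $1$.

To compute these quantities, consider the Markov chain with $Y_0=1$ in which $Y_{j+1}$ is $\sigma_j$ plus a sum of $Y_j-s_j$ independent copies of $\xi$. It is killed at time $j$ if $Y_j<s_j$. Sampling the tree layer by layer shows that $U_q$ is the probability that the chain is never killed and $Y_n\geq1$. By Lemma \ref{L:GW}(2), $D_q$ is the expectation of $Y_T$ on this event, for any $T$ beyond the layers of $\pa$.

Suppose that stage $m$ is in progress or about to begin, and write $t=t_m$. Let $\pi_m(z)$ be the probability that the chain is not killed before time $t$ and $Y_t=z$. It only involves layers below $t$, in which nothing more will be revealed. For $j>t$, every revealed individual of layer $j$ is the offspring of a revealed one. Thus $s_j\leq\sigma_{j-1}$, and the chain cannot be killed at time $j$. It follows that
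\begin{equation}\label{E:UD}
U_q=\sum_{z\geq s_t\vee1}\pi_m(z),\qquad
D_q=\sum_{z\geq s_t\vee1}\pi_m(z)(z+\Delta),\qquad
\Delta=\sum_{j\geq t}(\sigma_j-s_j).
\end{equation}
The number $z+\Delta$ is non-negative. It counts the unrevealed individuals that belong to generation $t$, or are offspring of revealed individuals in layers $j\geq t$.

Let $\xi_q$ be the number of exits of the block revealed at step $q$. This step increases $\Delta$ by $\xi_q-1$. If it takes place in layer $t$, it also increases $s_t$ by one, which removes a non-negative term from the sums in \eqref{E:UD}. Hence $U_q$ is non-increasing, it is determined by $\pa_{q-1}$, and
\begin{equation}\label{E:Doob}
D_q=1+M_q-\Lambda_q,\qquad M_q=\sum_{q'\leq q}U_{q'}(\xi_{q'}-1),
\end{equation}
where $\Lambda_q\geq0$. Under $\oP$, $M$ is a martingale. Also, $\oE[D_q]$ is the $\bP^*$-probability that the exploration has not failed by step $q$. Lemma \ref{L:fail} therefore gives
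\begin{equation}\label{E:loss}
\oE[\Lambda_q]\leq C\eps_n .
\end{equation}

It remains to control $M$. Fix $\lambda\in(0,1]$ and let $\tau$ be the first $q$ such that $|M_q|>\lambda$. Group the stages into \emph{epochs}: with $n_a=2^an$, epoch $a\geq0$ consists of the stages $m$ with $n_a\leq t_m<n_{a+1}$. Let $q_a$ be the number of steps made before epoch $a$. The patch $\pa_{q_a}$ lies in layers below $1.04\,n_a$.

The probability of surviving to generation $n_a$ is of order $n_a^{-2}$. The next lemma says that this order persists after conditioning on the revealed blocks.

\begin{lem}\label{L:U}
There is a constant $C$, independent of $n$, $a$ and $\lambda$, such that
\[
\big\|U_{q_a}\ind{\tau>q_a}\big\|_{L^{3/2}(\oP)}\leq Cn_a^{-2}.
\]
\end{lem}

\begin{proof}
Let $m$ be the first stage of epoch $a$ and $t=t_m$. Take $s_t$ and $\Delta$ as in \eqref{E:UD} for the patch $\pa_{q_a}$. Let $\chi(z)$ be the probability that the chain associated with $\pa_{q_{a+1}}$, started from $z$ at time $t$, is never killed. Then $\chi$ is non-decreasing, and
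\[
U_{q_{a+1}}=\sum_{z\geq s_t\vee1}\pi_m(z)\chi(z).
\]

We first show that, for $z\geq s_t\vee1$,
\begin{equation}\label{E:chi}
\oE[\chi(z)\mid\pa_{q_a}]\leq(z+\Delta)\,u(n_a/2)\leq8(z+\Delta)n_a^{-2}.
\end{equation}
Consider $z$ independent trees of law $\bP$ rooted in generation $t$, conditioned to contain the part of $\pa_{q_a}$ in layers $j\geq t$. The rest of this forest consists of $z+\Delta$ independent trees of law $\bP$, rooted in generations at most $1.04\,n_a$. For each possible value $\pa'$ of $\pa_{q_{a+1}}$, the forest contains the part of $\pa'$ in layers $j\geq t$ with probability $\oP(\pa'\mid\pa_{q_a})\chi(z)$, where $\chi$ is computed from $\pa'$. These events are disjoint. Each of them forces the forest to reach generation $n_{a+1}$, because the barriers of the last stage of the epoch do. Summing over $\pa'$ proves \eqref{E:chi}.

Choose $\kappa>0$ such that $(8\kappa)^{2/3}=1/8$. Let $z_0$ be the largest $z\geq s_t\vee1$ with $z+\Delta\leq\kappa n_a^2$, and put $\chi_0=\chi(z_0)$. If there is no such $z$, put $\chi_0=0$. Splitting the sum at $z_0$ and using \eqref{E:UD}, we obtain
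\[
U_{q_{a+1}}\leq\frac{D_{q_a}}{\kappa n_a^2}+\chi_0\,U_{q_a},
\qquad
\oE\big[\chi_0^{3/2}\bigm|\pa_{q_a}\big]\leq\oE[\chi_0\mid\pa_{q_a}]\leq8\kappa .
\]
On $\{\tau>q_a\}$ we have $D_{q_a}\leq2$, by \eqref{E:Doob}. By Minkowski's inequality, the numbers $x_a=n_a^2\|U_{q_a}\ind{\tau>q_a}\|_{3/2}$ satisfy
\[
x_{a+1}\leq\frac8\kappa+\frac{x_a}2 .
\]
Since $x_0=n^2u(n)\leq2$, they are bounded by $16/\kappa$.
\end{proof}

\subsection{Proof of Proposition \ref{P:tube}}\label{S:end}

Let $K_a$ be the sum of the numbers of blocks in the windows of epoch $a$. It bounds the number of steps in this epoch. It depends only on layers $j\geq n_a$, so for $a\geq1$ it is independent of $\pa_{q_{a-1}}$. During epoch $a\geq1$ we have $U_q\leq U_{q_{a-1}}$, and during epoch $0$ we have $U_q\leq u(n)$. By \eqref{E:window} and Lemma \ref{L:U},
\[
\oE\sum_{1\leq q\leq\tau}U_q^{3/2}\leq C\sum_{a\geq0}n_a^{-3}\,\oE[K_a]\leq C\eps_n .
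\]

Let $\Psi(x)=x^2$ for $|x|\leq1$ and $\Psi(x)=2|x|-1$ otherwise. Then
\[
\Psi(x+x')\leq\Psi(x)+\Psi'(x)x'+4\min(|x'|,x'^2).
\]
Apply this to the increments of $M$ and use \eqref{E:tail}. For all $q$, we get
\[
\lambda^2\,\oP(\tau\leq q)\leq\oE\,\Psi(M_{\tau\wedge q})\leq C\,\oE\sum_{1\leq q'\leq\tau}U_{q'}^{3/2}\leq C\eps_n .
\]
Together with \eqref{E:Doob} and \eqref{E:loss}, this yields
\[
\sup_q\oE[(1-D_q)_+]\leq\lambda+C\eps_n\lambda^{-2}+C\eps_n .
\]
Stop the exploration of the tree when it fails. Then $\oE[(1-D_q)_+]$ is the total variation distance between the first $q$ steps of the exploration under $\oP$ and under $\bP^*$. The supremum over $q$ is the distance between the complete explorations, so it bounds $\dTV(\cT_{2n},\oT_{2n})$. Taking $\lambda=\eps_n^{1/3}$, we find $\dTV(\cT_{2n},\oT_{2n})\leq C\eps_n^{1/3}\to0$. Since $\dTV(\cT_n,\oT_n)$ is non-increasing in $n$, the proposition follows.

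\subsection{Proof of Theorem \ref{T:test}(2)}

In an infinite connected planar map, say that a cycle \emph{surrounds} a vertex if the vertex lies strictly on a side of the cycle that contains finitely many vertices. This notion involves neither root nor marks.

Since $k-\phi(k)\to\infty$, there is a smallest $j$ such that $\bar e_j\in\oT_{n'}$. The path $(\bar e_i)_{i\leq j}$ joins this vertex to infinity without meeting $\oT_{n'}$ again. So $\oT_{n'}$ has a vertex that none of its cycles surrounds. We show that, almost surely, every vertex of every $\cT_n$ is surrounded by a cycle of $\cT_n$.

Take $t_0$ such that $\phi(k)\leq k/2$ for $k\geq t_0$, and now put $h_m=\phi(t_m)$ and $t_{m+1}=t_m+h_m$. Let $E_m$ be the event that the individual $v$ of generation $t_m$ on the spine is the only one with descendants in generation $t_{m+1}$.

On $E_m$, follow the chains of successors of the first and last corners of $v$ for $h_m$ steps. The first chain passes through the first descendant of $v$ in each generation. It uses no wrapping arc and ends at $e_{t_{m+1}}$. The second passes through the first individual after the descendants of $v$, as long as there is one. It then uses one wrapping arc and follows $\gamma$ to $e_{t_{m+1}}$.

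By (W), the ball $B_{\phi(t_{m+1})}(t_{m+1})$ then contains a cycle that separates $e_0$ from infinity and lies at distance at least $t_m$ from $e_0$. It is thus enough to show that infinitely many $E_m$ occur.

By \eqref{E:biased},
\[
\bP^*(E_m)=\bE^*\big[w(h_m)^{Z_{t_m}-1}\big]=\frac{w'(t_{m+1})}{w'(h_m)}\asymp\frac{h_m^3}{t_m^3}.
\]
Hence $\sum_m\bP^*(E_m)\geq c\sum_{t\geq t_0}\phi(\lfloor t/2\rfloor)^2/t^3=\infty$. Let $m<m'$. On $E_m$, the event $E_{m'}$ depends only on the subtree of $v$, which is an independent tree of law $\bP^*$. Therefore
\[
\bP^*(E_m\cap E_{m'})=\bP^*(E_m)\,\bP^*(E_{m'})\,\frac{w'(t_{m'+1}-t_m)}{w'(t_{m'+1})}.
\]
Fix $K>1$. If $t_m\leq t_{m'}/K$, the last ratio is at most $(1-1/K)^{-4}$, by \eqref{E:wprime}. For fixed $m'$, the remaining $m<m'$ contribute in total at most
\[
CK^3\,\bP^*(E_{m'})\,h_{m'}^2\sum_{m<m'}\frac{h_m}{(h_{m'}+t_{m'}-t_m)^3}\leq CK^3\,\bP^*(E_{m'}).
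\]
Here we used $h_m\leq h_{m'}$ and bounded the sum by $\int_0^\infty(h_{m'}+s)^{-3}\,ds$. The Kochen--Stone lemma \cite{KS} now gives
\[
\bP^*(E_m\text{ infinitely often})\geq\limsup_{N\to\infty}\frac{\big(\sum_{m\leq N}\bP^*(E_m)\big)^2}{\sum_{m,m'\leq N}\bP^*(E_m\cap E_{m'})}\geq(1-1/K)^4 .
\]
Letting $K\to\infty$ finishes the proof.

\subsection{Proof of Corollary \ref{C:quenched}}

For item 1, apply Theorem \ref{T:test} with $\phi$ constant. In the coupling, the values of a local function along $\gamma$ and along $\bar\gamma$ differ at finitely many positions only. Along $\bar\gamma$ they form a bounded, stationary and finitely dependent sequence, by Proposition \ref{P:array}. Such a sequence obeys the strong law of large numbers and the central limit theorem \cite{HR}. Weak convergence follows by considering the countably many possible balls.

For item 2, we first work in the array, with the stationary solution of \eqref{E:R}. The tree of the immigrant $(t,R_t)$ survives for $t^{2/3}$ generations with probability $O(t^{-4/3})$. By the Borel--Cantelli lemma, for all large $j$, the individuals $(j,i)$ with $0\leq i<R_j$ have no descendants in generation $j+\lceil j^{2/3}\rceil$. By then, the chain of successors of the first corner of any $(j,i)$ with $0\leq i\leq R_j$ has merged with $\bar\gamma$. So all these individuals are within distance $3j^{2/3}$ of $\bar e_j$.

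Now use the coupling with $\phi(k)=\lceil4k^{2/3}\rceil$. There are arbitrarily large $K$ such that all geodesic rays from the root pass through $e_K$. In particular, labels decrease at every step of such a ray $\eta$. Take $K$ large enough that $\cT_K=\oT_K$ and that the previous bound holds for $j\geq K$.

We argue by induction on $j\geq K$. Suppose that $\eta(j)$ corresponds to an individual $(j,i)$ with $0\leq i\leq R_j$. Then $d(\eta(j),e_j)\leq3j^{2/3}$, so the next edge of $\eta$ belongs to $\cT_K$. This edge decreases the label, so the same property holds at time $j+1$. This proves the distance bound. The last assertion follows by applying Theorem \ref{T:test} to $\phi(k)+\lceil3k^{2/3}\rceil$.

\section{Finite quadrangulations and symmetries}\label{S:finite}

\subsection{Proof of Theorem \ref{T:finite}}

For a finite tree, let $H=\min\{j:Z_j=0\}$, which is the length of $\gamma$. Let $A_F$ be the average of $F(\Phi(\theta),\vec e)$ over the $H$ edges $\vec e$ of $\gamma$.

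\begin{lem}\label{L:LD}
For every local function $F$ and $\eps>0$, there are $c,C>0$ such that, for all $d$,
\[
\bP\big(H\geq d,\ |A_F-\mathbb EF(\oQ)|>\eps\big)\leq Ce^{-cd}.
\]
\end{lem}

\begin{proof}
Assume that $|F|\leq1$ and that $F$ depends on the ball of radius $r$. Let $h=\lceil(r+1)/\delta\rceil$. Build the tree from the array, layer by layer, by giving the block $\beta_{j,i}$ to individual $i\bmod Z_j$ for $-\lfloor Z_j/2\rfloor\leq i<\lceil Z_j/2\rceil$. This tree has law $\bP$.

Let $X_k$ be the indicator that the $(k-h,h)$-window is not contained in $\Z\times[-L,L)$. Choose $L$ so that $\oE[X_0]\leq\eps/10$. Let $G$ be the number of $j$ with $0<Z_j<2L$. At each such $j$, the process dies out at the next step with probability at least $w(1)^{2L}$. So $G$ has an exponential tail.

Let $F_k$ and $\overline F_k$ be the values of $F$ at the $k$-th edges of $\gamma$ and $\bar\gamma$. By Lemma \ref{L:local}, they are equal if $k>h$, $X_k=0$ and $Z_j\geq2L$ for $k-h\leq j<k+3h$. On $\{H=d\}$ we thus have
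\[
\Big|\sum_{k<d}F_k-\sum_{k<d}\overline F_k\Big|\leq2\Big(4h+1+4hG+\sum_{k<d}X_k\Big).
\]
The sequences $(\overline F_k)$ and $(X_k)$ are bounded, stationary and finitely dependent. Split each into finitely many i.i.d.\ subsequences and apply Hoeffding's inequality. This gives the bound with $\{H=d\}$ in place of $\{H\geq d\}$, and it remains to sum over $d$.
\end{proof}

A quadrangulation with $n$ faces has $2n(n+2)$ pairs $(\vec e,y)$ with $\vec e$ pointing towards $y$. A uniform such pair in $Q_n$ is encoded by a tree of law $\bP$ conditioned to have $n$ edges. The conditioning event has probability of order $n^{-3/2}$. By Lemma \ref{L:LD}, the expected number of pairs that violate Theorem \ref{T:finite} is at most $Cn^{7/2}e^{-cA\log n}$. This tends to $0$ if $A$ is large.

\subsection{Proof of Theorem \ref{T:sym}}

Call \emph{flip} the operation of taking the mirror image and reversing the root edge. To prove item 1, we exchange the endpoints of a long geodesic in a finite map. We need an event on which the leftmost geodesic remains leftmost after this exchange and a reflection.

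For a finite tree, define $R_j$ by \eqref{E:R} with $R_1=0$, as long as $R_j<Z_j$. Let $\mathcal A$ be the event that the root vertex of the tree has exactly one child and that $R_j<Z_j$ for $1\leq j<H$.

\begin{lem}\label{L:A}
There is a constant $c>0$ such that $\bP(\mathcal A,\ H\geq d)\geq c\,\bP(\xi\geq2d^2)$ for all $d\geq1$.
\end{lem}

\begin{proof}
With probability $\frac1{12}\bP(\xi\geq2d^2)$, the root has a single child, of label $0$, and $Z_1\geq2d^2$. Condition on a first layer of this kind. Take the blocks $\beta_{j,0},\ldots,\beta_{j,Z_j-1}$ of the array as layer $j\geq1$, so that $R_j$ is defined for all $j\geq1$.

Let $\zeta$ be the first $j\geq1$ with $R_j\geq Z_j$. Before time $\zeta$, the difference $Z_j-R_j$ evolves by
\[
Z_{j+1}-R_{j+1}=\sum_{i=R_j+1}^{Z_j-1}\xi_{j,i}.
\]
These blocks are not used by $R$. So the difference, stopped at $\zeta$, is a Markov chain independent of $R$, and $R_\zeta=Z_\zeta$. Moreover $R_j\geq Z_j$ for all $j\geq\zeta$.

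By \eqref{E:third}, the conditional probability of $\{\zeta>d\}$ is at least
\[
\mathbb P(R_d=0<Z_d)\geq\tfrac13-w(d-1)^{2d^2}\geq\tfrac16 .
\]
By independence and \eqref{E:third} again, $\{\zeta>d,\ R_\zeta=0\}$ has conditional probability at least $1/18$. On this event, $H=\zeta>d$ and $\mathcal A$ holds.
\end{proof}

On $\mathcal A$, the root edge is the only label-decreasing edge at $e_0$. A geodesic from $e_0$ to $e_j$, with $j<H$, decreases the label at each step. By induction, it visits individuals $(t,i)$ with $i\leq R_t<Z_t$ and uses no wrapping arc. So no edge on the left side of $\gamma$ at $e_j$ leads closer to $e_0$.

Consequently, $\gamma$ read backwards is the rightmost geodesic from its last edge to $e_0$. It becomes the leftmost one in the mirror image. Define $\iota$ on $\mathcal A$ by
\[
\iota(q,\vec e,y)=\big(\text{mirror image of }q,\ \text{last edge of }\gamma\text{ reversed},\ e_0\big).
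\]
Applying the same rule twice gives back $(q,\vec e,y)$, so $\iota$ is injective. It preserves $H$ and the number of faces, and hence the $\bP$-probability of each triple. If $F$ is a local function and $F'$ is its composition with the flip, then $A_F\circ\iota=A_{F'}$ on $\mathcal A$.

Suppose that $|\mathbb EF(\oQ)-\mathbb EF'(\oQ)|>2\eps$ for some $\eps>0$. At each triple in $\mathcal A$, either $A_{F'}$ or $A_F\circ\iota$ differs by more than $\eps$ from the corresponding expectation in $\oQ$. Lemma \ref{L:LD} then gives $\bP(\mathcal A,\ H\geq d)\leq Ce^{-cd}$. By Lemma \ref{L:A}, this contradicts $\bE\xi^2=\infty$. Item 1 follows.

For item 2, consider the array model with two changes. Exit $0$ of each layer is now the first exit in the blocks $i\geq1$, and the root edge is issued from the last corner of $(0,0)$. This modified model arises in two ways.
\begin{itemize}
\item Let $R$ be the stationary solution of \eqref{E:R}. Since $R_j$ is a function of the layers below $j$, the blocks $\beta_{j,R_j+i}$ are i.i.d.\ of law $\nu$. The modified model built from them is $\oQr$.
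\item In $Q_\infty$, number the individuals of each generation $j\geq1$ cyclically, starting from the one on the rightmost ray. This individual is determined by the first $j$ layers. The proof of Proposition \ref{P:array} therefore applies, and shows that the modified model is the local limit of $Q_\infty$ along its rightmost ray.
\end{itemize}
The law of $Q_\infty$ is invariant under reflection, which exchanges the leftmost and rightmost rays. Hence $\oQr$ has the law of the mirror image of $\oQ$, which is item 2.

Finally, by item 2, reversing the root edge of $\oQr$ gives a map distributed as the flip of $\oQ$. Item 3 then follows from item 1.

\end{document}
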